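\documentclass[twoside,notitlepage,11pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\Ef}{\mathcal{F}}
\newcommand{\Err}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\newcommand{\sett}[2]{\{#1\}_{#2}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\omn}{{\omega_1}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\title{Scattered compacta and Banach spaces with the separable complementation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

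\begin{abstract}
We construct, in ZFC, a nonseparable subspace $X$ of $\ell_\infty$ which is the union of a continuous chain of complemented separable subspaces, although no nonseparable subspace of $X$ has a Markushevich basis or is isomorphic to a space with a projectional resolution of the identity. After renorming, the projection constants are arbitrarily close to $1$, and this is optimal. We also construct, in ZFC, a Banach space in which every subspace lies in a $1$-complemented subspace of the same density, and which has no equivalent strictly convex, G\^ateaux smooth or Kadec norm.
\end{abstract}

\section{Introduction}

The {\em separable complementation property} (SCP) of a Banach space $E$ says that each countable subset of $E$ lies in the range of a bounded projection onto a separable subspace. If the projections can be taken of norm at most $k$, we speak of the {\em $k$-SCP}. Since the work of Amir and Lindenstrauss \cite{AL}, finding such projections has been the first step in the study of many classes of nonseparable spaces; see the surveys \cite{Kalenda, PY}. The second step is to arrange the projections into a {\em projectional resolution of the identity} (PRI) or into a projectional skeleton. This requires two further things. The ranges must increase {\em continuously}, and the projections must be {\em compatible}. The second step is what produces Markushevich bases and good equivalent norms.

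V.~Montesinos asked in 2006 whether the second step can always be made, that is, whether the SCP gives a PRI after renorming. Kubi\'s \cite{Kubis} found a counterexample $C(K_\omn)$, where $K_\omn$ is a compact line. In the same paper he proved that a space of density $\aleph_1$ does have a PRI if it is the union of a continuous chain of $1$-complemented separable subspaces, and he asked about constants greater than $1$. Ferrer, Koszmider and Kubi\'s \cite{FKK} used a ladder system to show that the constant $2$ is not enough. Further results on these properties can be found in \cite{KK}.

The two counterexamples keep a good deal of the structure that a PRI provides. Both contain $c_0(\omn)$, and both have locally uniformly rotund norms, because the first embeds into a space with a PRI and the second is covered by \cite{HR}. They leave open the problem behind Montesinos' question: does the SCP yield any of this structure? We show that it yields neither a nonseparable subspace with a PRI nor a good norm.

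Our first example is an Asplund space $X\subs\ell_\infty$ of density $\aleph_1$. For every $\eps>0$ it has an equivalent norm under which it is the union of a continuous chain of $(1+\eps)$-complemented separable subspaces. Nevertheless, {\em no nonseparable subspace} of $X$ has a Markushevich basis or embeds into a Plichko space (Theorem~\ref{mainX}). Thus the questions of Montesinos and Kubi\'s fail hereditarily, and the constant $1$ in Kubi\'s' theorem is an exact threshold. Under Jensen's $\diamondsuit$, the space $X$ can be chosen with no uncountable biorthogonal system at all (Theorem~\ref{diamond}).

In the first example compatibility is missing. The second one shows what happens when continuity is missing. It is a space $C_0(T)$, where $T$ is a tree of cardinality $\aleph_3$, in which every subspace lies in a $1$-complemented subspace of the same density. It is exhausted by a compatible chain of norm one projections, which fails to be continuous by at most one dimension at each limit ordinal. Yet $C_0(T)$ has no equivalent strictly convex, G\^ateaux smooth or Kadec norm (Theorem~\ref{mainT}). From $T$ we also get a compact line $L$ such that $C(L)$ has the $1$-SCP and no equivalent strictly convex norm (Theorem~\ref{mainL}). Given a Souslin tree, a space with the $1$-SCP and without good norms can be read off from Haydon's work \cite{Haydon95}. As far as we know, no such space was available in ZFC. In particular, the spaces of \cite{CP, FKK} come from compacta of finite height and have locally uniformly rotund norms by \cite{HR}.

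The combinatorial tools are known. The first example rests on Velleman's $\omega$-morasses \cite{Velleman}, in the form of Todorcevic's construction schemes \cite{Tod17}. The second rests on Shelah's partial squares \cite{Shelah}, and its analysis adapts arguments of Haydon \cite{Haydon90, Haydon99} and of Haydon, Jayne, Namioka and Rogers \cite{HJNR}. Apart from Theorem~\ref{diamond}, all results are proved in ZFC.

\section{Preliminaries}

Banach spaces are real and their subspaces are closed. The dual unit ball $B_{E^*}$ carries the weak$^*$ topology. An ordinal is identified with the set of smaller ordinals, and $\otp A$ is the order type of $A$. A subset of a topological space is {\em countably closed} if it contains the closure of each of its countable subsets. A space is {\em countably tight} if its countably closed subsets are closed. The class of countably tight compacta is stable under finite products and continuous images \cite[3.12.8]{Engelking}. If $K$ is a scattered compact space, then $C(K)$ is Asplund and $C(K)^*=\ell_1(K)$. The class of Asplund spaces is stable under subspaces and $c_0$-sums. We refer to \cite{DGZ} for these notions and for renorming theory.

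A {\em skeleton} in a Banach space $E$ is an up-directed family $\mathcal S$ of separable subspaces which covers $E$ and contains the closure of the union of each of its increasing sequences. It is {\em projectional} if there are bounded projections $P_Y$ of $E$ onto $Y\in\mathcal S$ such that $P_YP_Z=P_ZP_Y=P_Y$ whenever $Y\subs Z$. For a space of density $\aleph_1$, a PRI is a projectional skeleton forming a continuous chain of length $\omn$, with projections of norm one. Every Plichko space has a projectional skeleton \cite{KubisSkel}. A {\em Markushevich basis} is a biorthogonal system $\sett{(y_\gamma,g_\gamma)}{\gamma\in\Gamma}$ in $E\times E^*$ such that the vectors are linearly dense and the functionals separate points.

The following simple observation shows that our first example cannot have the $1$-SCP.

\begin{prop}\label{basic}
Every nonseparable Banach space with the $1$-SCP has a subspace of density $\aleph_1$ with a PRI.
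\end{prop}

\begin{proof}
For $\al<\omn$ choose recursively a norm one projection whose range is separable and contains $\setof{e_\xi}{\xi<\al}$, and a unit vector $e_\al$ in its kernel. Then $\norm y\loe\norm{y+te_\al}$ for every scalar $t$ and every $y$ in the span of $\setof{e_\xi}{\xi<\al}$. Hence $\sett{e_\al}{\al<\omn}$ is a monotone basic sequence, and its basis projections form a PRI.
\end{proof}

The next two lemmas give the obstruction we shall use. The arguments are of a familiar kind; for Lemma~\ref{obstruction}(a) compare \cite{VWZ}.

\begin{lm}\label{tight}
Assume that $M_n\subs E^*$, $n\in\omega$, are weak$^*$ compact countably tight sets whose union is norm dense in $E^*$. Then $B_{E^*}$ is countably tight.
\end{lm}

\begin{proof}
Write $B=B_{E^*}$. Let $A\subs B$ be countably closed and let $f\in\cl A$. Extend the family of traces on $A$ of closed neighborhoods of $f$ to a maximal centered family $\mathcal U$ of relatively closed subsets of $A$. Since $A$ is countably compact, every countable subfamily of $\mathcal U$ has nonempty intersection.

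Fix $\eps>0$. The sets $A_n=A\cap(M_n+\eps B)$ are closed in $A$ and cover $A$. If none of them belonged to $\mathcal U$, each would be disjoint from a member of $\mathcal U$, and these members would have empty intersection. So $A_n\in\mathcal U$ for some $n$, and therefore $f\in\cl A_n$. The set $A'=M_n\cap(A+\eps B)$ is countably closed in $M_n$, hence compact. As $A_n\subs A'+\eps B$, we get $f\in A'+\eps B\subs A+2\eps B$. Since $A$ is norm closed and $\eps$ was arbitrary, $f\in A$.
\end{proof}

\begin{lm}\label{obstruction}
Assume that $E$ embeds into $\ell_\infty$ and that $B_{E^*}$ is countably tight. Let $Y$ be a nonseparable subspace of $E$. Then
\begin{enumerate}
\item[(a)] $Y$ has no Markushevich basis.
\item[(b)] $Y$ does not embed isomorphically into a space with a projectional skeleton.
\end{enumerate}
\end{lm}

\begin{proof}
Both assumptions pass to subspaces and to equivalent norms. So bounded subsets of $Y^*$ are countably tight, and there are $\phi_n\in B_{Y^*}$ and $c>0$ with $\sup_n|\phi_n(y)|\goe c\norm y$ for $y\in Y$.

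(a) Suppose $\sett{(y_\gamma,g_\gamma)}{\gamma\in\Gamma}$ is a Markushevich basis of $Y$. Let $D$ be the space of all functionals that vanish on all but countably many $y_\gamma$. The set $D\cap B_{Y^*}$ is countably closed, hence closed. By the Krein--\v Smulian theorem, $D$ is weak$^*$ closed. It contains every $g_\gamma$, so $D=Y^*$. Thus all but countably many $y_\gamma$ are annihilated by every $\phi_n$. It follows that $\Gamma$ is countable, a contradiction.

(b) We may assume that $Y$ has density $\aleph_1$ and is a subspace of a space $Z$ with a projectional skeleton. Then there are projections $Q_\al$, $\al<\omn$, of $Z$ onto separable subspaces such that $Y\subs\bigcup_\al Q_\al Z$ and $Q_\al Q_\beta=Q_\beta Q_\al=Q_\al$ for $\al\loe\beta$. Passing to an uncountable subfamily, we may assume that $\norm{Q_\al}\loe C$ for all $\al$. The sets
$$H_\beta=\setof{(\psi Q_\beta)\rest Y}{\psi\in Z^*,\ \norm\psi\loe C}$$
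are weak$^*$ compact. Extend $\phi_n$ to $\psi_n\in B_{Z^*}$. The functionals $(\psi_nQ_\al)\rest Y$ are bounded, they converge weak$^*$ to $\phi_n$, and those with $\al\loe\beta$ belong to $H_\beta$. By countable tightness, $\phi_n\in H_\beta$ for all large $\beta$. Choose $\beta$ that works for every $n$. Then $c\norm y\loe C\norm{Q_\beta y}$ for $y\in Y$, so $Y$ is separable, a contradiction.
\end{proof}

\section{A scattered compact space}

Fix natural numbers $m_k,r_k$, $k\in\omega$, such that $m_0=1$, $r_k<m_k$, $m_{k+1}=2m_k-r_k$, and every natural number occurs infinitely often among the $r_k$. For sets of ordinals, $A<B$ means that every element of $A$ is smaller than every element of $B$. A {\em construction scheme} is a sequence of families $\Ef_k$, consisting of $m_k$-element subsets of $\omn$, with the following properties.
\begin{enumerate}
\item[(S1)] Every finite subset of $\omn$ is contained in a member of some $\Ef_k$.
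\item[(S2)] If $F,G\in\Ef_k$, then $F\cap G$ is an initial segment of both $F$ and $G$.
\item[(S3)] Every $F\in\Ef_{k+1}$ is of the form $F_0\cup F_1$, where $F_0,F_1\in\Ef_k$, the set $R=F_0\cap F_1$ has $r_k$ elements, and $R<F_0\setminus R<F_1\setminus R$.
\end{enumerate}
Construction schemes exist in ZFC; see \cite{Velleman, Tod17}, and \cite{CC} for a detailed account. We fix one. Note that $F_0$ consists of the first $m_k$ elements of $F$, while $F_1$ consists of the first $r_k$ and the last $m_k-r_k$ elements. It follows from (S1) and (S3) that every $\Ef_k$ covers $\omn$, and that $m_k=\{0,\dots,m_k-1\}$ belongs to $\Ef_k$.

For $\xi<\omn$ let $p_k(\xi)=|F\cap\xi|$, where $\xi\in F\in\Ef_k$. By (S2), this does not depend on $F$. The restriction of $p_k$ to $F$ is the order isomorphism of $F$ onto $m_k$. Let
$$A_\xi=\setof{k\in\omega}{p_{k+1}(\xi)\goe m_k}.$$
Thus, for $\xi\in F\in\Ef_{k+1}$, we have $k\in A_\xi$ if and only if $\xi\notin F_0$. The difference $p_{k+1}(\xi)-p_k(\xi)$ equals $m_k-r_k$ if $k\in A_\xi$, and $0$ otherwise. Hence $p_k(\xi)$ determines $p_j(\xi)$ for $j<k$, and so it determines $A_\xi\cap k$. Conversely,
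\begin{equation}\label{position}
p_k(\xi)=\sum_{j\in A_\xi\cap k}(m_j-r_j).
\end{equation}

\begin{lm}\label{digits}
Assume that $\eta\loe\xi$ belong to a common member of $\Ef_k$, and let $j\goe k$. Then
\begin{enumerate}
\item[(a)] Every member of $\Ef_j$ that contains $\xi$ contains $\eta$.
\item[(b)] $j\in A_\eta$ if and only if $j\in A_\xi$ and $p_j(\eta)\goe r_j$.
\end{enumerate}
\end{lm}

\begin{proof}
If $\xi\in G\in\Ef_j$, then by (S3) there is $G'\in\Ef_k$ with $\xi\in G'\subs G$, and $\eta\in G'$ by (S2). This gives (a). For (b), let $\xi\in F\in\Ef_{j+1}$. If $j\notin A_\xi$, then $\xi\in F_0$, so $\eta\in F_0$ and $j\notin A_\eta$. If $j\in A_\xi$, then $\xi\in F_1$, so $\eta\in F_1$. In this case $\eta\notin F_0$ exactly when $p_j(\eta)\goe r_j$.
\end{proof}

Define
$$U_\xi=\setof{\eta<\omn}{A_\eta\subs A_\xi}$$
and let $x_\xi$ be the characteristic function of $U_\xi$. By (S1) and (\ref{position}), we have $\xi\in U_\xi\subs[0,\xi]$. In particular, the functions $x_\xi$ are linearly independent. Let $V$ be their linear span, and let $V_F$ be the span of $\setof{x_\xi}{\xi\in F}$.

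\begin{lm}\label{traces}
Let $F\in\Ef_k$.
\begin{enumerate}
\item[(a)] For $\eta,\xi\in F$ we have $\eta\in U_\xi$ if and only if $A_\eta\cap k\subs A_\xi\cap k$. In particular, $x_\xi(\eta)=x_{p_k(\xi)}(p_k(\eta))$.
\item[(b)] If $\eta\in\bigcup_{\xi\in F}U_\xi$ and $\eta'$ is the element of $F$ with $p_k(\eta')=p_k(\eta)$, then $v(\eta)=v(\eta')$ for every $v\in V_F$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) If $A_\eta\cap k\subs A_\xi\cap k$, then $\eta\loe\xi$ by (\ref{position}), and $A_\eta\setminus k\subs A_\xi$ by Lemma~\ref{digits}(b). The converse is trivial.

(b) Let $\eta\in U_\xi$, where $\xi\in F$. Since $A_{\eta'}\cap k=A_\eta\cap k$, part (a) gives $\eta'\in U_\xi$, so $\eta'\loe\xi$. We show by induction on $j\goe k$ that $A_\eta\cap j\subs A_{\eta'}$. Assume this holds for $j$, and let $j\in A_\eta$. Then $j\in A_\xi$ and $p_j(\eta')\goe p_j(\eta)\goe r_j$, so $j\in A_{\eta'}$ by Lemma~\ref{digits}(b). Thus $A_\eta\subs A_{\eta'}$. Consequently, $\eta'\in U_\zeta$ implies $\eta\in U_\zeta$. For $\zeta\in F$ the reverse implication follows from (a).
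\end{proof}

The matrix $(x_\xi(\eta))_{\xi,\eta\in F}$ is triangular with ones on the diagonal, so restriction to $F$ maps $V_F$ bijectively onto $\Err^F$. By Lemma~\ref{traces}(b), every $v\in V_F$ attains its supremum norm on $F$, and $V_F$ is closed under multiplication. Hence $V$ is an algebra.

Let $K=\omn\cup\{\infty\}$ and put $x_\xi(\infty)=0$. We give $K$ the weakest topology in which all the functions $x_\xi$ are continuous. We write $C_0(K)$ for the space of continuous functions on $K$ that vanish at $\infty$.

\begin{prop}\label{spaceK}
The space $K$ is compact, scattered and countably tight, and $V$ is dense in $C_0(K)$.
\end{prop}

\begin{proof}
Identify $t\in K$ with the point $(x_\xi(t))_{\xi<\omn}$ of $\{0,1\}^\omn$. Then $\infty$ becomes the zero function, and the first nonzero coordinate of $\eta<\omn$ is $\eta$. Let $z\ne0$ be in the closure of $K$, and let $\eta$ be its first nonzero coordinate. If $\eta\in F\in\Ef_k$, then $z$ agrees on $F$ with a point of $K$. By Lemma~\ref{traces}(b), it agrees on $F$ with some $\eta'\in F$. Comparing the first nonzero coordinates, we get $\eta'=\eta$. By (S1), $z=\eta$. So $K$ is compact.

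The sets $U_\xi$ are clopen, so the least element of a nonempty subset of $\omn$ is isolated in it. Thus $K$ is scattered. The density of $V$ follows from the Stone--Weierstrass theorem.

Points of $\omn$ have countable neighborhoods, so it suffices to check tightness at $\infty$. Let $H\subs\omn$ and $\infty\in\cl H$. Choose a countable $D\subs H$ such that $\setof{A_\eta}{\eta\in D}$ is dense in $\setof{A_\eta}{\eta\in H}$ in the Cantor topology of $\mathcal P(\omega)$. Suppose $\infty\notin\cl D$. Then $D\subs U_{\xi_1}\cup\dots\cup U_{\xi_n}$ for some $\xi_1,\dots,\xi_n$. Since $\mathcal P(A_{\xi_1})\cup\dots\cup\mathcal P(A_{\xi_n})$ is closed in $\mathcal P(\omega)$, the same sets $U_{\xi_i}$ cover $H$. This contradicts $\infty\in\cl H$.
\end{proof}

The idea of refining a separable metric topology by metrically closed neighborhoods goes back to the Kunen line, and construction schemes have been used before to build scattered spaces; see \cite{CC}. The new feature of $K$ is the family of projections described next.

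\section{Main lemmas}

Fix $\beta<\omn$. We define a map $\pi_\beta\colon\omn\to[0,\beta]$. For $\xi\loe\beta$ let $\pi_\beta(\xi)=\xi$. Now let $\xi>\beta$. We have $p_0(\xi)=p_0(\beta)=0$. On the other hand, if $\beta$ and $\xi$ lie in a common member of $\Ef_k$, then $p_j(\xi)>p_j(\beta)$ for all $j\goe k$, by Lemma~\ref{digits}(a). So there is a largest $j$ with $p_j(\xi)\loe p_j(\beta)$. Take $G\in\Ef_j$ containing $\beta$, and let $\pi_\beta(\xi)$ be the element $\xi'$ of $G$ with $p_j(\xi')=p_j(\xi)$. Then $\xi'\loe\beta$, and by (S2) this element does not depend on $G$.

Define a linear map $P_\beta\colon V\to V$ by
$$P_\beta x_\xi=\begin{cases}x_{\pi_\beta(\xi)}&\text{if }\pi_\beta(\xi)<\beta,\\ 0&\text{if }\pi_\beta(\xi)=\beta.\end{cases}$$
It is a projection onto the span of $\setof{x_\xi}{\xi<\beta}$.

Given $\xi\in F\in\Ef_{k+1}$ and $i\in\{0,1\}$, we denote by $\xi^i$ the element of $F_i$ with $p_k(\xi^i)=p_k(\xi)$.

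\begin{lm}\label{copies}
\begin{enumerate}
\item[(a)] If $\beta,\xi\in F\in\Ef_k$, then $\pi_\beta(\xi)\in F$ and
$$p_k(\pi_\beta(\xi))=\pi_{p_k(\beta)}(p_k(\xi)).$$
\item[(b)] If $\xi\in F\in\Ef_{k+1}$ and $\beta,\eta\in F_0$, then $P_\beta x_\xi=P_\beta x_{\xi^0}$ and $x_\xi(\eta)=x_{\xi^0}(\eta)$.
\item[(c)] If $\eta\in F\in\Ef_{k+1}$, then $v(\eta)=v(\eta^1)$ for every $v\in V_{F_1}$.
\item[(d)] If $\beta,\eta<m_k$ and $\xi<\omn$, then $P_\beta x_\xi=P_\beta x_{p_k(\xi)}$ and $x_\xi(\eta)=x_{p_k(\xi)}(\eta)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) We may assume that $\xi>\beta$. The number $j$ from the definition of $\pi_\beta(\xi)$ is less than $k$, and it is determined by $p_k(\beta)$ and $p_k(\xi)$. The set $G$ can be obtained from $F$ by applying (S3) repeatedly. The order isomorphism $p_k\colon F\to m_k$ respects the decompositions in (S3), so it maps $G$ onto a member of $\Ef_j$ containing $p_k(\beta)$. Both assertions follow.

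(b) We may assume that $\xi\notin F_0$. Then $\xi>\beta$ and $p_j(\xi)>p_j(\beta)$ for $j>k$, while $p_j(\xi)=p_j(\xi^0)$ for $j\loe k$. If $\xi^0\loe\beta$, then the definition of $\pi_\beta(\xi)$ applies with $j=k$ and $G=F_0$, so $\pi_\beta(\xi)=\xi^0=\pi_\beta(\xi^0)$. If $\xi^0>\beta$, then $\xi$ and $\xi^0$ give the same $j<k$, so again $\pi_\beta(\xi)=\pi_\beta(\xi^0)$. The second equality follows from Lemma~\ref{traces}(a), because $k\notin A_\eta$ and $A_\xi\cap k=A_{\xi^0}\cap k$.

(c) Let $v=x_\xi$, where $\xi\in F_1$. If $\xi\notin F_0$, then $k\in A_\xi$, and we apply Lemma~\ref{traces}(a) together with $A_\eta\cap k=A_{\eta^1}\cap k$. Let $\xi\in F_0\cap F_1$. If $\eta\in F_0\cap F_1$, then $\eta^1=\eta$. Otherwise both $\eta$ and $\eta^1$ are greater than $\xi$, and both values are $0$.

(d) Choose $F\in\Ef_l$ containing $m_k\cup\{\xi\}$. If $l>k$, then $m_k\subs F_0$, and by (b) we may replace $F,\xi$ with $F_0,\xi^0$. This does not change $p_k(\xi)$. After $l-k$ steps we arrive at the set $m_k$ and the point $p_k(\xi)$.
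\end{proof}

\begin{lm}\label{contractive}
For every $\beta<\omn$ and $v\in V$ we have $\norm{v-P_\beta v}_\infty\loe\norm v_\infty$.
\end{lm}

\begin{proof}
If $\beta\in F\in\Ef_k$ and $v\in V_F$, then $v-P_\beta v\in V_F$ by Lemma~\ref{copies}(a), so this function attains its norm on $F$. It therefore suffices to show that for all $\beta,\eta\in F\in\Ef_k$ there is $\theta\in F$ such that $\theta\goe\beta$ and
\begin{equation}\label{shift}
(x_\xi-P_\beta x_\xi)(\eta)=x_\xi(\theta)\qquad\text{for every }\xi\in F.
\end{equation}
We use induction on $k$. For $k=0$ we have $F=\{\beta\}$ and $P_\beta x_\beta=0$, so $\theta=\beta$ works. Let $F\in\Ef_{k+1}$.

{\bf Case 1:} $\beta\in F_0$. If $\eta\notin F_0$, then $\eta>\beta$, so every $P_\beta x_\xi$ vanishes at $\eta$ and we take $\theta=\eta$. If $\eta\in F_0$, let $\theta\in F_0$ be given by the inductive hypothesis for $F_0,\beta,\eta$. By Lemma~\ref{copies}(b), for every $\xi\in F$,
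$$(x_\xi-P_\beta x_\xi)(\eta)=(x_{\xi^0}-P_\beta x_{\xi^0})(\eta)=x_{\xi^0}(\theta)=x_\xi(\theta).$$

{\bf Case 2:} $\beta\in F_1\setminus F_0$. Let $\theta\in F_1$ be given by the inductive hypothesis for $F_1,\beta,\eta^1$. If $\xi\in F_0$, then $\xi<\beta\loe\theta$ and both sides of (\ref{shift}) vanish. If $\xi\in F_1$, then $x_\xi-P_\beta x_\xi\in V_{F_1}$. By Lemma~\ref{copies}(c), its value at $\eta$ equals its value at $\eta^1$, which is $x_\xi(\theta)$.
\end{proof}

Thus $P_\beta$ extends to a projection on $C_0(K)$ of norm at most $2$, denoted by the same symbol. Let $W_n$ be the set of all compositions of at most $n$ operators of the form $P_\beta$, the identity included. Let $W_n^0$ be the countable subset of $W_n$ in which only indices $\beta<\omega$ are used.

\begin{lm}\label{norming}
For every $v\in V$ and $w\in W_n$ there are $w'\in W_n^0$ and $i<\omega$ such that $\norm{wv}_\infty=|(w'v)(i)|$.
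\end{lm}

\begin{proof}
Choose $F\in\Ef_k$ that contains all indices occurring in $w$ and satisfies $v\in V_F$. Then $wv\in V_F$, so $\norm{wv}_\infty=|(wv)(\eta)|$ for some $\eta\in F$. Let $i=p_k(\eta)$, and let $v'$ and $w'$ be obtained from $v$ and $w$ by applying $p_k$ to all indices. Lemmas \ref{traces}(a) and \ref{copies}(a) give $(wv)(\eta)=(w'v')(i)$. By Lemma~\ref{copies}(d), $(w'v')(i)=(w'v)(i)$.
\end{proof}

For $n=0$ this says that restriction to $\omega$ embeds $C_0(K)$ isometrically into $\ell_\infty$. In particular, $K$ is separable.

\section{The space $X$}

To reduce the norms of the projections we take a weighted supremum over their products, as in the renorming of Rota and Strang \cite{RS}. For $f\in C_0(K)$ and $N\goe1$ define
$$\norm f_n=\sup_{w\in W_n}\norm{wf}_\infty,\qquad |f|_N=\sup_{n\in\omega}\frac N{N+n}\norm f_n.$$
We have $\norm f_\infty\loe\norm f_n\loe2^n\norm f_\infty$ and $\norm f_\infty\loe|f|_1\loe|f|_N\loe N|f|_1$. Let $Z$ be the space of all $f\in C_0(K)$ with $\norm f_n/(n+1)\to0$, endowed with the norm $|\cdot|_1$. The map $f\mapsto(f/(n+1))_{n\in\omega}$ is an isometry of $Z$ onto a closed subspace of
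\begin{equation}\label{sum}
\Bigl(\bigoplus_{n\in\omega}(C_0(K),\norm\cdot_n)\Bigr)_{c_0}.
\end{equation}
Every $w\in W_n$ maps $x_\xi$ either to $0$ or to some $x_\eta$. Hence $\norm{x_\xi}_n=1$ for all $n$, and $V\subs Z$. Let $X$ be the closure of $V$ in $Z$, and let $X_\beta$ be the closed span of $\setof{x_\xi}{\xi<\beta}$ in $X$.

\begin{tw}\label{mainX}
The space $X$ has the following properties.
\begin{enumerate}
\item[(a)] $X$ is an Asplund space of density $\aleph_1$, it embeds isometrically into $\ell_\infty$, and $B_{X^*}$ is countably tight.
\item[(b)] The chain $\sett{X_\beta}{\beta<\omn}$ is a skeleton in $X$. For every $\eps>0$ there is an equivalent norm on $X$ under which every $X_\beta$ is $(1+\eps)$-complemented.
\item[(c)] No nonseparable subspace of $X$ has a Markushevich basis or embeds into a space with a projectional skeleton. In particular, no nonseparable subspace of $X$ embeds into a Plichko space or is isomorphic to a space with a PRI.
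\end{enumerate}
The space $C_0(K)$ also satisfies {\rm(a)} and {\rm(c)}, and it has a skeleton of $2$-complemented subspaces.
\end{tw}

\begin{proof}
(a) The vectors $x_\xi$ are linearly dense in $X$ and their mutual distances are at least $1$, so $X$ has density $\aleph_1$. It is Asplund because it embeds into the space (\ref{sum}). The countably many functionals
$$f\mapsto\frac{(wf)(i)}{n+1},\qquad n,i\in\omega,\quad w\in W_n^0,$$
belong to $B_{X^*}$. By Lemma~\ref{norming} they are $1$-norming for $V$, hence for $X$. So $X$ embeds isometrically into $\ell_\infty$.

Every functional on $X$ extends to the space (\ref{sum}), where it is a norm limit of functionals depending on finitely many coordinates. Thus the restrictions to $X$ of the elements of $C_0(K)^*=\ell_1(\omn)$ are norm dense in $X^*$. Hence so is the union of the sets
$$M_n=\Bigl\{\sum_{i<n}a_i\delta_{t_i}\rest X\colon |a_i|\loe n,\ t_i\in K\Bigr\}.$$
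Each $M_n$ is a continuous image of $[-n,n]^n\times K^n$, so it is compact and countably tight by Proposition~\ref{spaceK}. Now apply Lemma~\ref{tight}.

(b) The chain $\sett{X_\beta}{\beta<\omn}$ is continuous and consists of separable spaces. It covers $X$, because each element of $X$ is the limit of a sequence from $V$. For $v\in V$ we have $\norm{P_\beta v}_n\loe\norm v_{n+1}$, and therefore
$$|P_\beta v|_N\loe\sup_{n\in\omega}\frac{N+n+1}{N+n}\cdot\frac N{N+n+1}\norm v_{n+1}\loe\Bigl(1+\frac1N\Bigr)|v|_N.$$
So $P_\beta$ defines a projection of $X$ onto $X_\beta$ whose norm with respect to $|\cdot|_N$ is at most $1+1/N$.

(c) This follows from (a) and Lemma~\ref{obstruction}.

For $C_0(K)$, statement (a) follows from Proposition~\ref{spaceK}, Lemma~\ref{norming} with $n=0$, and Lemma~\ref{tight}. Then (c) follows as before. The ranges of the projections $P_\beta$ form the required skeleton.
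\end{proof}

With an additional axiom the conclusion extends to quotients. Jensen's $\diamondsuit$ implies that there is a {\em $2$-capturing} construction scheme \cite{Tod17, CC}. Such a scheme has the following property.
\begin{enumerate}
\item[(S4)] For every uncountable family $\mathcal A$ of finite subsets of $\omn$ there are $k\in\omega$, $F\in\Ef_{k+1}$ and distinct $s,t\in\mathcal A$ such that $s\subs F_0$ and $t=\setof{\xi^1}{\xi\in s}$.
\end{enumerate}
Its use against biorthogonal systems follows \cite{Tod17}.

\begin{tw}\label{diamond}
If the scheme satisfies {\rm(S4)}, then neither $X$ nor $C_0(K)$ has an uncountable biorthogonal system. Consequently, no nonseparable quotient of a subspace of either space is isomorphic to a space with a PRI.
\end{tw}

\begin{proof}
Suppose $\sett{(u_\al,g_\al)}{\al<\omn}$ is a biorthogonal system. We may assume that it is bounded. Finitely supported measures are norm dense in the dual. So there are finite sets $s_\al\subs\omn$, rational combinations $v_\al$ of $\setof{x_\xi}{\xi\in s_\al}$ and rational combinations $\mu_\al$ of $\setof{\delta_\xi}{\xi\in s_\al}$ such that
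\begin{equation}\label{biorth}
\mu_\al(v_\beta)<1/2<\mu_\al(v_\al)\qquad\text{whenever }\al\ne\beta.
\end{equation}
Passing to an uncountable subfamily, we may assume that $|s_\al|$ and the two sequences of coefficients, listed in the increasing order of $s_\al$, do not depend on $\al$. By (\ref{biorth}), the sets $s_\al$ are distinct. By (S4), there are $\al\ne\beta$ and $F$ with $s_\al\subs F_0$ and $s_\beta=\setof{\xi^1}{\xi\in s_\al}$. By Lemma~\ref{copies}(b), the functions $v_\al$ and $v_\beta$ agree on $F_0$. Hence $\mu_\al(v_\beta)=\mu_\al(v_\al)$, contrary to (\ref{biorth}).

A space of density $\aleph_1$ with a PRI has an uncountable biorthogonal system. Such systems lift from quotients and extend from subspaces, which gives the last assertion.
\end{proof}

\section{Compatible projections without continuity}

We start with the form of Shelah's partial square theorem \cite{Shelah} that we need. The proof is included for completeness.

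\begin{lm}\label{square}
There are a stationary set $S\subs\omega_3$ of ordinals of cofinality $\omn$ and closed unbounded sets $C_\delta\subs\delta$, $\delta\in S$, such that $\otp C_\delta=\omn$, $0\in C_\delta$, and
$$C_\gamma\cap\beta=C_\delta\cap\beta\qquad\text{whenever }\beta\in C_\gamma\cap C_\delta.$$
\end{lm}

\begin{proof}
For $0<\beta<\omega_3$ fix a surjection $f_\beta\colon\omega_2\to\beta$. For $\rho<\omega_2$ let $B^\rho_\beta=f_\beta[\rho]$ and $B_0^\rho=\emptyset$. Fix $\delta<\omega_3$ of cofinality $\omn$. Each of the following conditions holds for all $\rho$ in a closed unbounded subset of $\omega_2$:
\begin{enumerate}
\item[(i)] $B^\rho_\delta$ is cofinal in $\delta$;
\item[(ii)] for every $\sigma<\rho$, the closure of $B^\sigma_\delta$ in $\delta$ is contained in $B^\rho_\delta$;
\item[(iii)] $B^\rho_\delta\cap\beta=B^\rho_\beta$ for every $\beta\in B^\rho_\delta$.
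\end{enumerate}
For (ii), note that the closure of $B^\sigma_\delta$ has size at most $\aleph_1$. For (iii), fix $\beta<\delta$. The two sides form continuous chains of sets of size at most $\aleph_1$ with the same union $\beta$, so they agree on a closed unbounded set. Now take the diagonal intersection over $\beta=f_\delta(\sigma)$, $\sigma<\omega_2$.

Choose $\rho(\delta)$ of cofinality $\omn$ satisfying (i)--(iii). By (ii), the set $B^{\rho(\delta)}_\delta$ is closed under suprema of increasing sequences. Its order type $\tau(\delta)<\omega_2$ has cofinality $\omn$. There is a stationary set $S$ on which $\rho(\delta)=\rho$ and $\tau(\delta)=\tau$ are constant. Fix a closed unbounded set $D\subs\tau$ of order type $\omn$, and let
$$C_\delta=\{0\}\cup\setof{\beta\in B^\rho_\delta}{\otp B^\rho_\beta\in D}.$$
By (iii), $C_\delta$ consists of $0$ and the image of $D$ under the increasing enumeration of $B^\rho_\delta$. So it is closed and unbounded in $\delta$ and has order type $\omn$. For $0<\beta\in C_\delta$ we have $C_\delta\cap\beta=\{0\}\cup\setof{\al\in B^\rho_\beta}{\otp B^\rho_\al\in D}$, which does not depend on $\delta$.
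\end{proof}

Let $T=\bigcup_{\delta\in S}C_\delta$. For $t\in T$ put $\hat t=C_\delta\cap[0,t]$, where $\delta\in S$ is any ordinal with $t\in C_\delta$. This is a countable compact subset of $\omega_3$. Write $s\preceq t$ if $s\in\hat t$. Then $(T,\preceq)$ is a tree of cardinality $\aleph_3$ with root $0$, and every set $\hat t\cap\hat u$ is of the form $\hat v$. We give $T$ the usual tree topology, in which every $\hat t$ is open and carries the topology inherited from $\omega_3$. Thus $T$ is locally compact and scattered, and its topology is finer than the one inherited from $\omega_3$. In particular,
\begin{equation}\label{small}
|\cl A|=|A|\qquad\text{for every infinite }A\subs T.
\end{equation}
For $t\in C_\delta$ we denote by $t^+_\delta$ the successor of $t$ in $C_\delta$. The next lemma takes the place of the Baire property used in \cite{Haydon90, Haydon95}.

\begin{lm}\label{splitting}
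Let $S'\subs S$ be stationary and let $z_\delta$, $\delta\in S'$, be points of a separable metric space. Then there is $\delta\in S'$ such that arbitrarily large $t\in C_\delta$ have the following property.
\begin{enumerate}
\item[$(*)$] There are $\delta_n\in S'$, $n\in\omega$, such that $t\in C_{\delta_n}$, the nodes $t^+_{\delta_n}$ are pairwise distinct, and $z_{\delta_n}\to z_\delta$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix a countable base of the metric space. For $t\in T$ and a basic open set $O$ let
$$N(t,O)=\setof{t^+_\gamma}{\gamma\in S',\ t\in C_\gamma,\ z_\gamma\in O}.$$
Let $\Lambda$ be the set of all $\lambda<\omega_3$ of uncountable cofinality such that $N(t,O)\subs\lambda$ whenever $t<\lambda$ and $N(t,O)$ is finite. This set is unbounded, so there is $\delta\in S'$ with $\sup(\Lambda\cap\delta)=\delta$.

Let $\lambda\in\Lambda\cap\delta$. The set $C_\delta\cap\lambda$ is countable, hence bounded in $\lambda$. Since $C_\delta$ is closed, this set has a largest element $t$, and $t^+_\delta\goe\lambda$. If $z_\delta\in O$, then $t_\delta^+\in N(t,O)$, so $N(t,O)$ is infinite. This gives $(*)$. As $\lambda$ tends to $\delta$, so does $t$.
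\end{proof}

Recall that a norm is {\em Kadec} if the weak and the norm topologies agree on its unit sphere.

\begin{tw}\label{mainT}
The space $E=C_0(T)$ is an Asplund space of density $\aleph_3$ with the following properties.
\begin{enumerate}
\item[(a)] Every subspace of $E$ is contained in a $1$-complemented subspace of the same density. In particular, $E$ has the $1$-SCP.
\item[(b)] $E$ has a skeleton of $2$-complemented subspaces.
\item[(c)] There are norm one projections $Q_\al$, $\al<\omega_3$, such that $E=\bigcup_\al Q_\al E$ and $Q_\al Q_\beta=Q_{\min\{\al,\beta\}}$, and for every $\al>0$ the space $\cl\bigcup_{\beta<\al}Q_\beta E$ has codimension at most $1$ in $Q_\al E$.
\item[(d)] No equivalent norm on $E$ is strictly convex, G\^ateaux smooth or Kadec.
\end{enumerate}
\end{tw}

\begin{proof}
Every $f\in E$ has countable support. Call $A\subs T$ {\em initial} if $\hat t\subs A$ for all $t\in A$. Initial sets are open. Let $E_A$ be the space of all $f\in E$ that vanish outside $A$. For initial $A$, it is the closed span of $\setof{\one_{\hat t}}{t\in A}$, by the Stone--Weierstrass theorem. If $t\in\cl A\setminus A$, then all proper predecessors of $t$ belong to $A$. Hence $\cl A$ is initial and $\cl A\setminus A$ is an antichain.

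(a) A subspace of infinite density $\kappa$ lies in $E_A$ for some initial $A$ of size $\kappa$. By (\ref{small}), we may assume that $A$ is closed. Then $f\mapsto f\one_A$ is a norm one projection onto $E_A$.

(b) The spaces $E_A$, with $A$ countable and initial, form a skeleton. We argue as for ladder systems in \cite{FKK}. Let $t_0,t_1,\dots$ list the finite or countable antichain $\cl A\setminus A$. Choose $s_n\prec t_n$ such that $J_n=\hat t_n\setminus\hat s_n$ is disjoint from $\hat t_i$ for all $i<n$. A compact subset of $T$ contains no infinite antichain, so $f(t_n)\to0$ for $f\in E$ if the list is infinite. Therefore
$$Pf=f\one_{\cl A}-\sum_nf(t_n)\one_{J_n}$$
defines a projection of $E$ onto $E_A$ of norm at most $2$.

(c) The set $T\cap[0,\al]$ is initial and closed. Let $Q_\al$ be multiplication by its characteristic function. Suppose that $f\in Q_\al E$, and that $f(\al)=0$ in case $\al\in T$. For $\eps>0$, the set $\setof{t}{|f(t)|\goe\eps}$ is a compact subset of $[0,\al)$, so it lies in $[0,\beta]$ for some $\beta<\al$. Thus $f\in\cl\bigcup_{\beta<\al}Q_\beta E$. The other assertions are clear.

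(d) Let $\norm\cdot$ be a norm on $E$ with $c\norm\cdot_\infty\loe\norm\cdot\loe C\norm\cdot_\infty$, where $c>0$. For $\delta\in S$ let $L_\delta=C_\delta\cup\{\delta\}$, which is a copy of $[0,\omn]$. Given $f\in C(L_\delta)$ and $t\in C_\delta$, let $f_t\in E$ be equal to $f$ on $\hat t$ and to $0$ elsewhere. Following Haydon, define
$$\mu_t(f)=\inf\setof{\norm{f_t+g}}{g\in E\text{ and }g(u)=0\text{ unless }u\succ t}.$$
The seminorms $\mu_t$ increase with $t\in C_\delta$, and $c\norm{f_t}_\infty\loe\mu_t(f)\loe C\norm f_\infty$. Hence $\nu_\delta=\sup_{t\in C_\delta}\mu_t$ is an equivalent norm on $C(L_\delta)$. An increasing real function on $\omn$ is eventually constant. So on each separable subspace of $C(L_\delta)$ we have $\mu_t=\nu_\delta$ for all large $t\in C_\delta$.

For $s\in C_\delta$ we identify $C(\hat s)$ with the space of those $f\in C(L_\delta)$ that are constant from $s$ on. For such $f$ and for $t\succeq s$, the function $f_t$ does not depend on $\delta$.

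{\bf Step 1:} {\em For every $\delta\in S$ there is $s\in C_\delta$ such that $\nu_\delta$ is not G\^ateaux smooth on $C(\hat s)$.}
By the Bishop--Phelps theorem there are $f\in C(L_\delta)$ and a measure $\psi\in\ell_1(L_\delta)$ of dual norm one such that $\psi(f)=\nu_\delta(f)=1$ and $a=\psi(\{\delta\})\ne0$. Choose $t\in C_\delta$ so large that $f$ is constant from $t$ on, $\mu_t(f)=1$, and $\delta$ is the only atom of $\psi$ above $t$. Let $s=t^+_\delta$, and let $h$ be the characteristic function of $L_\delta\cap[s,\delta]$. Then $f,h\in C(\hat s)$, and for every real $\lambda$,
$$\nu_\delta(f+\lambda h)\goe\mu_t(f+\lambda h)=1,\qquad\nu_\delta(f+\lambda h)\goe\psi(f+\lambda h)=1+\lambda a.$$
Both inequalities are equalities at $\lambda=0$. Hence $\lambda\mapsto\nu_\delta(f+\lambda h)$ is not differentiable there.

{\bf Step 2.} By Fodor's lemma, the same $s$ works for all $\delta$ in a stationary set $S'\subs S$. For $\delta\in S'$ let $z_\delta$ be the restriction of $\nu_\delta$ to $C(\hat s)$. These are $C$-Lipschitz functions on a fixed separable space, and on the set of such functions the topology of pointwise convergence is separable and metrizable. Let $\delta$ be given by Lemma~\ref{splitting}. Call $t\in C_\delta$ {\em good} if $t\succeq s$, $t$ satisfies $(*)$, and $\mu_t=\nu_\delta$ on $C(\hat s)$. There are arbitrarily large good nodes. We claim that
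\begin{equation}\label{isometry}
\norm{f_t}=\nu_\delta(f)\qquad\text{for every good $t$ and every }f\in C(\hat s).
\end{equation}
Clearly $\norm{f_t}\goe\mu_t(f)=\nu_\delta(f)$. Take $\delta_n$ as in $(*)$ and put $t_n=t^+_{\delta_n}$. Since $\mu_{t_n}(f)\loe\nu_{\delta_n}(f)$, there are $g_n\in E$ vanishing outside $\setof u{u\succ t_n}$ such that $y_n=f_{t_n}+g_n$ satisfies $\norm{y_n}\loe\nu_{\delta_n}(f)+2^{-n}$. The functions $y_n-f_t$ are uniformly bounded and are supported by the pairwise disjoint sets $\setof u{u\succeq t_n}$. So $y_n\to f_t$ weakly, and
$$\norm{f_t}\loe\liminf_n\norm{y_n}\loe\limsup_n\norm{y_n}\loe\nu_\delta(f).$$
This proves (\ref{isometry}), and it also shows that $\norm{y_n}\to\norm{f_t}$.

{\bf Step 3.} By (\ref{isometry}), the space $(C(\hat s),\nu_\delta)$ embeds isometrically into $(E,\norm\cdot)$. So $\norm\cdot$ is not G\^ateaux smooth, by Step 1. Now let $f$ be the constant function $1$. Then $y_n\to f_t$ weakly and $\norm{y_n}\to\norm{f_t}$, but $(y_n-f_t)(t_n)=1$. So $\norm\cdot$ is not Kadec. Finally, let $t\prec u$ be two good nodes. Then $f_t\ne f_u$ and $\norm{f_t}=\norm{f_u}=\nu_\delta(f)$, while
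$$\norm{(f_t+f_u)/2}\goe\mu_t(f)=\nu_\delta(f).$$
So $\norm\cdot$ is not strictly convex.
\end{proof}

It follows from (d) that $E$ admits no bounded linear injection into any $c_0(\Gamma)$. In particular, $E$ does not embed into a space with a Markushevich basis.

\section{A linearly ordered example}

A compact space is {\em $\aleph_0$-monolithic} if the closure of each of its countable subsets is metrizable. Kubi\'s proved that $C(L)$ has the $1$-SCP for every $\aleph_0$-monolithic linearly ordered compact space $L$ \cite[Proposition 3.4 and Lemma 4.2]{Kubis}. Such spaces always have Kadec renormings \cite{HJNR}. We show that they need not have strictly convex ones. The averaging over a dyadic system in the last step of the proof is taken from \cite{HJNR}.

\begin{tw}\label{mainL}
There is an $\aleph_0$-monolithic linearly ordered compact space $L$ of weight $\aleph_3$ such that $C(L)$ has no equivalent strictly convex norm.
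\end{tw}

\begin{proof}
Let $D=T\times\{-,+\}$. Associate with $(t,\pm)$ the increasing enumeration of $\hat t$ followed by the symbol $\pm\infty$, and order these sequences lexicographically. This orders $D$ linearly. If $s\prec t$, then $(s,-)<(t,-)<(t,+)<(s,+)$. If $s,t$ are incomparable, then $(s,+)<(t,-)$ or $(t,+)<(s,-)$. Let $L$ be the set of all initial segments of $D$, ordered by inclusion. It is compact, and the $\aleph_3$ clopen sets $H_d=\setof{x\in L}{d\in x}$, $d\in D$, separate its points.

Let $Q\subs L$ be countable. To see that $\cl Q$ is metrizable, it suffices to show that there are only countably many traces $H_d\cap Q$. By (\ref{small}), there is a nonempty countable closed initial set $A\subs T$ such that $D_0=A\times\{-,+\}$ meets $y\setminus x$ whenever $x\subsetneq y$ are in $Q$. Suppose that $d<e<d'$ give three different traces. Then there are $x,y\in Q$ with $d\in x$, $e\in y\setminus x$ and $d'\notin y$, so an element of $D_0$ lies between $d$ and $d'$. It is therefore enough to check that the elements of $D\setminus D_0$ determine only countably many cuts in $D_0$.

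Let $t\notin A$ and let $t'=\min(\hat t\setminus A)$. Since $A$ is closed and contains the root, $t'$ is an immediate successor of some $s\in A$. The sequence associated with $(t,\pm)$ differs from that of any element of $D_0$ at or before the entry $t'$. Hence its cut in $D_0$ is determined by $s$ and by the set $\setof{\al\in A}{\al<t'}$. As $A$ is a countable set of ordinals, there are countably many possibilities. Thus $L$ is $\aleph_0$-monolithic.

For $t\in T$ let $G_t$ be the set of all $f\in C(L)$ that equal $0$ outside $H_{(t,-)}$ and $1$ on $H_{(t,+)}$. This set is nonempty, closed and convex, and any two of its members agree outside $I_t=H_{(t,-)}\setminus H_{(t,+)}$. If $s\preceq t$, then $G_t\subs G_s$. If $s,t$ are incomparable, then $I_s\cap I_t=\emptyset$ and $G_s\cap G_t=\emptyset$.

Fix an equivalent norm on $C(L)$ and let $\mu(t)=\inf\setof{\norm f}{f\in G_t}$. This function is increasing, so it is eventually constant on each $C_\delta$. By Fodor's lemma there are $s\in T$ and a stationary $S'\subs S$ such that, for $\delta\in S'$, we have $s\in C_\delta$ and $\mu$ equals $c=\mu(s)$ on $C_\delta\cap[s,\delta)$. Let $U$ be the set of all $u\succeq s$ for which $S_u=\setof{\delta\in S'}{u\in C_\delta}$ is stationary. Then $s\in U$ and $\mu=c$ on $U$.

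Let $u\in U$ and $u<\lambda<\omega_3$. Applying Fodor's lemma to $\delta\mapsto\min(C_\delta\setminus\lambda)$ on $S_u\setminus(\lambda+1)$, we find an element of $U$ above $u$ that is at least $\lambda$. So $U$ has $\aleph_3$ elements above $u$. Chains in $T$ have size at most $\aleph_1$, hence two of these elements are incomparable.

Given $u\in U$, we can thus choose $u_\sigma\in U$, $\sigma\in2^{<\omega}$, such that $u_\emptyset=u$ and $u_{\sigma0},u_{\sigma1}$ are incomparable nodes above $u_\sigma$. Pick $f_\sigma\in G_{u_\sigma}$ with $\norm{f_\sigma}\loe c+2^{-|\sigma|}$, and let $h_n=2^{-n}\sum_{|\sigma|=n}f_\sigma$. Then $h_n\in G_u$, $\norm{h_n}\loe c+2^{-n}$, and
$$h_{n+1}-h_n=2^{-n}\sum_{|\sigma|=n}\Bigl(\frac{f_{\sigma0}+f_{\sigma1}}2-f_\sigma\Bigr).$$
The summands are uniformly bounded and are supported by the pairwise disjoint sets $I_{u_\sigma}$. So $(h_n)$ converges uniformly, and $G_u$ contains a function of norm $c$. Applying this to two incomparable elements of $U$, we get two different functions of norm $c$ in $G_s$. Their midpoint also belongs to $G_s$, so its norm is at least $c$. The norm is not strictly convex.
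\end{proof}

\section{Final remarks and questions}

The conclusions of Theorems \ref{mainX}(c) and \ref{mainT}(d) cannot hold in the same space. Suppose that no countable subset of $E^*$ separates the points of $E$. Then the proof of Proposition~\ref{basic} goes through, with $e_\al$ taken in the common kernel of countably many functionals that are $1$-norming for the span of the earlier vectors. So $E$ has a nonseparable subspace with a PRI. In the opposite case, $E$ injects into $\ell_2$ and has an equivalent strictly convex norm.

By Proposition~\ref{basic}, no nonseparable subspace of $X$ has the $1$-SCP under any equivalent norm. Thus $\eps$ cannot be removed from Theorem~\ref{mainX}(b). The proof of Lemma~\ref{obstruction}(b) makes no use of continuity, so it also shows that $X$ carries no strictly increasing compatible chain of $\omn$ projections with separable ranges. Some additional hypothesis is needed in Theorem~\ref{diamond}, since under Martin's Maximum every Banach space of density $\aleph_1$ has a quotient with a basis of length $\omn$ \cite{Tod06}.

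We do not know whether the density $\aleph_3$ in Theorem~\ref{mainT} can be lowered to $\aleph_2$ in ZFC. Our space $C_0(T)$ contains $C_0[0,\omn)$, so it is not weakly Lindel\"of, and we do not know whether a weakly Lindel\"of example exists in ZFC. Finally, does a skeleton of $1$-complemented subspaces yield an equivalent strictly convex norm? For density $\aleph_1$ the answer is positive, by \cite[Corollary 6.2]{Kubis}.

\end{document}
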